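\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\spp}{\sigma_{\rm p}}
\newcommand{\spe}{\sigma_{\rm e2}}
\newcommand{\LOm}{L^2(\Omega)}
\newcommand{\Cla}{\C\setminus(-\infty,0]}
\newcommand{\areg}{a_{\rm r}}
\newcommand{\asing}{a_{\rm s}}

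\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral equivalence for unbounded damping]{A short proof of the spectral equivalence for the wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Freitas, Siegl and Tretter that relates the spectrum, point spectrum and essential spectrum of the wave operator with unbounded damping to those of a quadratic family of Schr\"odinger operators. A change of unknown, supplied by the Lax--Milgram lemma, turns the resolvent equation into a scalar equation in $L^2$, and all the equivalences are read off at once. We also give short proofs, under weaker hypotheses, of their theorems on semigroup generation and on the negative essential spectrum.
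\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and non-empty and let $0\le a,q\in L^1_{\rm loc}(\Omega)$. The damped wave equation
\[
u_{tt}+2a(x)u_t=(\Delta-q(x))u,\qquad t>0,\quad x\in\Omega,
\]
with Dirichlet boundary conditions leads to an operator matrix in the energy space $\cH=\cW\times\LOm$ and to a quadratic operator function in $\LOm$,
\begin{equation}\label{GT}
G=\begin{pmatrix}0&I\\ \Delta-q&-2a\end{pmatrix},
\qquad
T(\la)=-\Delta+q+2\la a+\la^2 .
\end{equation}
Freitas, Siegl and Tretter \cite{FST} studied this pair for dampings that are not dominated by $-\Delta+q$. Their central result, \cite[Thm.~3.2]{FST}, says that for $\la\in\Cla$ the point $\la$ lies in the spectrum, point spectrum or essential spectrum of $G$ exactly when $0$ lies in the same part of the spectrum of $T(\la)$. They also showed that $G$ generates a contraction semigroup \cite[Thm.~2.2]{FST} and that a growing damping creates essential spectrum on the negative semi-axis \cite[Thm.~4.2]{FST}. The purpose of this note is to prove these three theorems in full by shorter and more elementary arguments.

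The difficulty in the spectral equivalence is the following. Eliminating $u$ from $(\la-G)(u,v)=(f,g)$ formally gives
\begin{equation}\label{formal}
T(\la)v=\la g-(-\Delta+q)f,
\end{equation}
and for $f\in\cW$ the right-hand side is in general not in $\LOm$. Information about $T(\la)$ as an operator in $\LOm$ therefore does not apply directly.

The existing proofs deal with this by extending a generalized inverse of $T(\la)$ to such right-hand sides. In \cite{FST} the domain of $T(\la)$ is first determined by elliptic estimates, which need a bound on $\nabla a$. A generalized inverse of $T(\la)$ then yields a matrix whose entries are extended by means of resolvent identities, and which becomes a left approximate inverse of $G-\la$. Gerhat \cite[Thm.~4.2]{Gerhat} removed all conditions beyond local integrability. She realizes $G$ weakly and applies her theory of dominant Schur complements, in which the generalized inverse is extended to the dual of the form domain. The recent papers \cite{AGRS,GS} rely on that theory; for the extension step in the invertible case see \cite[Sec.~2.3]{AGRS}.

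We change the unknown instead. The operator $-\Delta+q+2\la a+1$ is coercive after a rotation, so the equation $(-\Delta+q+2\la a+1)z=(-\Delta+q)f$ has a weak solution $z=L_\la f$, whether or not $T(\la)$ is invertible. Then \eqref{formal} becomes
\begin{equation}\label{idea}
T(\la)(v+L_\la f)=\la g+(\la^2-1)L_\la f ,
\end{equation}
which is an equation in $\LOm$. Hence the kernels of $G-\la$ and $T(\la)$ correspond, and so do their ranges, up to a triangular automorphism of $\cH$. This is Lemma~\ref{lem:key}. It gives all three equivalences in both directions, with no generalized inverse, adjoint, extension argument or knowledge of $\Dom(T(\la))$.

Several ingredients are taken from earlier work. The rotation of the form and the use of cut-off functions are in \cite{FST}. The weak realization of $G$, the coercivity of a shifted form, and the validity of generation and spectral equivalence for locally integrable coefficients are in \cite{Gerhat}. Solving the resolvent equation weakly at $\la=1$ is the classical route to generation; see \cite{CST} for an instance with singular damping. Identity \eqref{idea} is a form version of equivalence after extension \cite{GKL,ET}. In Section~\ref{sec:ess} the error of a quasimode is measured in the dual of the form domain, as in Weyl's criterion for self-adjoint operators given by forms \cite{BLS,KL}.

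In Section~\ref{sec:gen} we prove \eqref{idea} and the generation theorem. There we also show that the weak realization is the operator of \cite{FST}, without using their bound on $\nabla a$. Section~\ref{sec:eq} contains the spectral equivalence. In Section~\ref{sec:ess} we treat the negative semi-axis, with plane waves on small balls in place of a WKB construction. No result of \cite{FST} or \cite{Gerhat} enters the proofs. The domain separation and the eigenvalue convergence in \cite[Thms.~2.4, 5.1]{FST} are not needed and are not reproved.

\subsection{Notation and standard facts}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\LOm$. Forms are linear in the first argument, $s[\psi]:=s(\psi,\psi)$, and multiplication operators have their maximal domains. For a closed, densely defined operator $S$ in a Hilbert space, $\la\in\spe(S)$ means that there are unit vectors $\psi_n\in\Dom(S)$ which tend weakly to $0$ and satisfy $(S-\la)\psi_n\to0$.

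Besides the Lax--Milgram lemma, the first representation theorem \cite[Thm.~VI.2.1]{Kato} and Rellich's compactness theorem, we use the following textbook facts on operators in Hilbert spaces.
\begin{enumerate}[(F1)]
\item If $-S$ is accretive and $S-1$ is surjective, then $S$ is closed and densely defined, $1\in\rho(S)$, and $S$ generates a contraction semigroup \cite[Cor.~II.3.20]{EN}.
\item If $S$ is self-adjoint and $P$ is symmetric and $S$-bounded with relative bound less than $1$, then $S+P$ is self-adjoint on $\Dom(S)$ \cite[Thm.~V.4.3]{Kato}.
\item For closed, densely defined $S$, the set $\spe(S)$ is closed, and $\la\notin\spe(S)$ if and only if $S-\la$ has closed range and finite-dimensional kernel \cite[Sec.~IX.1]{EE}.
\item If $S$ is closed and $S-\la$ is Fredholm for all $\la$ in a connected open set $U$ that meets $\rho(S)$, then $\sigma(S)\cap U$ consists of eigenvalues of finite algebraic multiplicity and has no accumulation point in $U$ \cite[Thm.~XVII.2.1]{GGK}.
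\end{enumerate}

\section{The generator and its semigroup}\label{sec:gen}

Throughout, $0\le a,q\in L^1_{\rm loc}(\Omega)$. The next two assumptions are in force only where they are mentioned. Let $H$ be the self-adjoint operator in $\LOm$ associated with the closed form
\[
h(\psi,\phi):=\langle\nabla\psi,\nabla\phi\rangle+\langle q^{\frac12}\psi,q^{\frac12}\phi\rangle,
\qquad \Dom(h):=W_0^{1,2}(\Omega)\cap\Dom(q^{\frac12}).
\]
As is standard, $C_0^\infty(\Omega)$ is a core of $h$, cf.~\cite[Thm.~1.8.1]{Davies}. Thus $H=-\Delta+q$ on the set of those $\psi\in\Dom(h)$ for which the distribution $(-\Delta+q)\psi$ lies in $\LOm$.

\begin{asm}[\emph{Regularity of the damping}]\label{asm:reg}
We have $a=\areg+\asing$, where $\areg$ is essentially bounded on bounded subsets of $\Omega$ and, for each $\eps>0$, there is $M_\eps$ with
\begin{equation}\label{relbd}
\|\asing\psi\|\le\eps\big(\|H\psi\|+\|\areg\psi\|\big)+M_\eps\|\psi\|,
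\qquad \psi\in\Dom(H)\cap\Dom(\areg).
\end{equation}
\end{asm}

\begin{asm}[\emph{Growth of the damping}]\label{asm:gr}
$\displaystyle\essinf_{x\in\Omega,\,|x|>k}a(x)\to\infty$ as $k\to\infty$.
\end{asm}

Assumption~\ref{asm:reg} is weaker than the standing assumption of \cite[Sec.~2]{FST}, which also requires $0\le\areg\in W^{1,\infty}_{\rm loc}(\overline\Omega)$ and $|\nabla\areg|\le\eps\areg^{3/2}+C_\eps(q^{1/2}+1)$.

Let $\cW$ be the completion of $C_0^\infty(\Omega)$ with respect to $h$, and denote its inner product again by $h$. The form $h$ is non-degenerate on $\Dom(h)$ and has $C_0^\infty(\Omega)$ as a core, so $\Dom(h)$ is a subspace of $\cW$. We put $\cH:=\cW\times\LOm$. On $\cV:=\Dom(h)\cap\Dom(a^{1/2})$ we define
\[
\fra(\psi,\phi):=\langle a^{\frac12}\psi,a^{\frac12}\phi\rangle,
\qquad
t_\la:=h+2\la\fra+\la^2\langle\cdot,\cdot\rangle,\quad\la\in\C .
\]
With the inner product $t_1$, the space $\cV$ is a Hilbert space. It contains $C_0^\infty(\Omega)$, so it is continuously and densely embedded in both $\cW$ and $\LOm$.

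We realize the matrix in \eqref{GT} weakly. The domain of $G$ consists of the pairs $(u,v)\in\cW\times\cV$ for which there is $w\in\LOm$, necessarily unique, with
\begin{equation}\label{Gdef}
h(u,\phi)+2\fra(v,\phi)=-\langle w,\phi\rangle,\qquad\phi\in\cV,
\end{equation}
and then $G(u,v):=(v,w)$. In \cite{FST} the generator is defined as the closure of
\[
G_0(u,v):=(v,-Hu-2av),\qquad \Dom(G_0):=\cD\times\cD,\qquad \cD:=\Dom(H)\cap\Dom(a).
\]
Since $\Dom(a)\subset\Dom(a^{1/2})$, we have $\cD\subset\cV$ and $G_0\subset G$.

\begin{theorem}\label{thm:gen}
\begin{enumerate}[\upshape i)]
\item The operator $-G$ is m-accretive, and $G$ generates a contraction semigroup in $\cH$.
\item Under Assumption~\ref{asm:reg}, $-G_0$ is accretive, $\Ran(G_0-1)$ is dense in $\cH$, and $\overline{G_0}=G$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm.~2.2]{FST}. By part ii), all results on $G$ below apply to the operator of \cite{FST}. The proof follows two lemmas.

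\subsection{The quadratic operator function}

For $\la\in\Cla$, let $T(\la)$ be the operator in $\LOm$ defined by
\begin{equation}\label{Tdef}
T(\la)\psi=g\quad:\Longleftrightarrow\quad
\psi\in\cV\ \text{ and }\ t_\la(\psi,\phi)=\langle g,\phi\rangle\ \text{ for all }\phi\in\cV .
\end{equation}
The shifted form $s_\la:=t_\la+(1-\la^2)\langle\cdot,\cdot\rangle=h+2\la\fra+\langle\cdot,\cdot\rangle$ is bounded on $\cV$. The principal roots $\la^{\pm1/2}$ both have positive real part, so for some $c_\la>0$
\begin{equation}\label{coer}
\Re\big(\la^{-\frac12}s_\la[\psi]\big)
=\Re(\la^{-\frac12})\big(h[\psi]+\|\psi\|^2\big)+2\Re(\la^{\frac12})\,\fra[\psi]
\ge c_\la\|\psi\|_\cV^2 .
\end{equation}
Hence $\la^{-1/2}s_\la$ is closed and sectorial. By the first representation theorem, $T(\la)$ is closed and densely defined, and it is the operator defined through the rotated form in \cite[Sec.~2.1]{FST}. By the Lax--Milgram lemma, $T(\la)+1-\la^2$ has a bounded inverse $K_\la:\LOm\to\cV$. In particular, $T(1)$ is bijective.

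\begin{lemma}\label{lem:key}
For each $\la\in\Cla$ there is a bounded, boundedly invertible operator $E_\la$ in $\cH$ such that
\begin{align}
\Ker(G-\la)&=\{(\psi,\la\psi):\psi\in\Ker T(\la)\},\label{ker}\\
E_\la\Ran(G-\la)&=\cW\times\Ran T(\la).\label{ran}
\end{align}
\end{lemma}

\begin{proof}
For $f\in\cW$, the antilinear functional $h(f,\cdot)$ on $\cV$ has norm at most $\|f\|_\cW$. By \eqref{coer} and the Lax--Milgram lemma there is a bounded operator $L_\la:\cW\to\cV$ with $s_\la(L_\la f,\cdot)=h(f,\cdot)$, that is,
\begin{equation}\label{Ldef}
h(f,\phi)=t_\la(L_\la f,\phi)+(1-\la^2)\langle L_\la f,\phi\rangle,\qquad\phi\in\cV .
\end{equation}
Let $(u,v),(f,g)\in\cH$. By \eqref{Gdef}, the equation $(\la-G)(u,v)=(f,g)$ means that $v\in\cV$, $\la u=v+f$ and
\[
h(u,\phi)+2\fra(v,\phi)+\la\langle v,\phi\rangle=\langle g,\phi\rangle,\qquad\phi\in\cV .
\]
After multiplication by $\la$ and substitution of $\la u=v+f$, the last condition reads $t_\la(v,\phi)+h(f,\phi)=\la\langle g,\phi\rangle$. Inserting \eqref{Ldef} and using \eqref{Tdef}, we obtain
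\begin{equation}\label{equiv}
(\la-G)(u,v)=(f,g)
\quad\Longleftrightarrow\quad
\begin{cases}
\la u=v+f,\\
T(\la)(v+L_\la f)=\la g+(\la^2-1)L_\la f,
\end{cases}
\end{equation}
where each side includes membership in the relevant domain. The case $f=0$, $g=0$ is \eqref{ker}. Now put
\[
E_\la(f,g):=\big(f,\ \la g+(\la^2-1)L_\la f\big).
\]
This operator is bounded and triangular with diagonal entries $I$ and $\la I$, so it is boundedly invertible. The system in \eqref{equiv} is solvable exactly when the second component of $E_\la(f,g)$ equals $T(\la)\psi$ for some $\psi$; a solution is then $v=\psi-L_\la f$, $u=(v+f)/\la$. This is \eqref{ran}.
\end{proof}

\subsection{A core for the generator}

The next lemma is the only place where \eqref{relbd} is used. Note that $T(1)\psi=(H+2a+1)\psi$ for $\psi\in\cD$.

\begin{lemma}\label{lem:dense}
Under Assumption~\ref{asm:reg}, $T(1)\cD$ is dense in $\LOm$.
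\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R^d)$ and $\psi\in\Dom(H)$. By the product rule, $\chi\psi\in\Dom(H)$ and
\begin{equation}\label{prod}
H(\chi\psi)=\chi H\psi-2\nabla\chi\cdot\nabla\psi-(\Delta\chi)\psi .
\end{equation}
Since $\|\nabla\psi\|^2\le\|H\psi\|\|\psi\|$, it follows that $\|H(\chi\psi)\|\le C_\chi(\|H\psi\|+\|\psi\|)$. The function $\areg\chi$ is bounded, so \eqref{relbd} applies to $\chi\psi$. It shows that $\chi\psi\in\cD$ and that multiplication by $a\chi$ is $H$-bounded with relative bound $0$.

Fix $\chi$ with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Put $\chi_n:=\chi(\cdot/n)$, so that $\chi_n\chi_{2n}=\chi_n$. By (F2), the non-negative operator $H+2a\chi_{2n}$ is self-adjoint on $\Dom(H)$. Given $g\in\LOm$, let
\[
\psi_n:=(H+2a\chi_{2n}+1)^{-1}g\in\Dom(H).
\]
From $\|\nabla\psi_n\|^2+\|\psi_n\|^2\le\langle g,\psi_n\rangle$ we get $\|\psi_n\|_{W^{1,2}}\le\|g\|$. We have $\chi_n\psi_n\in\cD$ and, by \eqref{prod},
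\[
T(1)(\chi_n\psi_n)=\chi_ng-2\nabla\chi_n\cdot\nabla\psi_n-(\Delta\chi_n)\psi_n .
\]
The right-hand side tends to $g$, because $\nabla\chi_n$ and $\Delta\chi_n$ tend to $0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
i) Taking $\phi=v$ in \eqref{Gdef} gives
\[
\Re\langle G(u,v),(u,v)\rangle_\cH=\Re\big(h(v,u)-h(u,v)\big)-2\fra[v]=-2\fra[v]\le0 .
\]
Since $T(1)$ is surjective, so is $G-1$, by \eqref{ran}. Now apply (F1).

ii) The operator $-G_0$ is accretive because $G_0\subset G$. If $\phi\in\cV$ is orthogonal to $\cD$ in $\cV$, then $\langle T(1)\psi,\phi\rangle=t_1(\psi,\phi)=0$ for all $\psi\in\cD$, and $\phi=0$ by Lemma~\ref{lem:dense}. So $\cD$ is dense in $\cV$, and hence in $\cW$. For $\psi\in\cD$,
\[
(1-G_0)(\psi,\psi)=(0,T(1)\psi),\qquad(1-G_0)(\psi,0)=(\psi,H\psi).
\]
By the first identity and Lemma~\ref{lem:dense}, the closure of $\Ran(G_0-1)$ contains $\{0\}\times\LOm$. By the second it then contains $\cD\times\LOm$, so it equals $\cH$. As $G_0\subset G$ and $(G-1)^{-1}$ is bounded, this gives $\overline{G_0}=G$.
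\end{proof}

\section{Spectral equivalence of $G$ and $T$}\label{sec:eq}

The following is the main theorem. Under Assumption~\ref{asm:reg} we have $G=\overline{G_0}$, so it contains all assertions of \cite[Thm.~3.2]{FST}.

\begin{theorem}\label{thm:main}
For every $\la\in\Cla$,
\begin{align*}
\la\in\sigma(G)&\iff0\in\sigma(T(\la)),\\
\la\in\spp(G)&\iff0\in\spp(T(\la)),\\
\la\in\spe(G)&\iff0\in\spe(T(\la)),
\end{align*}
and $\psi\in\Ker T(\la)$ if and only if $(\psi,\la\psi)\in\Ker(G-\la)$. Under Assumption~\ref{asm:gr}, the set $\sigma(G)\setminus(-\infty,0]$ consists of eigenvalues of finite algebraic multiplicity and has no accumulation point in $\Cla$.
\end{theorem}

\begin{proof}
Both $G-\la$ and $T(\la)$ are closed and densely defined. By \eqref{ker}, their kernels correspond as stated and have the same dimension. By \eqref{ran}, their ranges have the same codimension, and one is closed if and only if the other is. So each of the following properties holds for both operators or for neither: being bijective; being injective; having closed range and finite-dimensional kernel; being Fredholm. In view of the closed graph theorem and (F3), the first three give the three equivalences.

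Let Assumption~\ref{asm:gr} hold. The functions $\psi$ in the unit ball of $\cV$, extended by zero, are bounded in $W^{1,2}(\R^d)$, and
\[
\int_{|x|>k}|\psi|^2\le\Big(2\essinf_{x\in\Omega,\,|x|>k}a(x)\Big)^{-1}\longrightarrow0,\qquad k\to\infty,
\]
uniformly in $\psi$. By Rellich's theorem on balls, the embedding $\cV\subset\LOm$ is compact. Thus $K_\la$ is compact in $\LOm$. It maps $\LOm$ bijectively onto $\Dom(T(\la))$ and $T(\la)K_\la=I+(\la^2-1)K_\la$, so $T(\la)$ is Fredholm. Hence $G-\la$ is Fredholm for all $\la$ in the connected open set $\Cla$, which contains $1\in\rho(G)$. The last claim follows from (F4).
\end{proof}

\section{Essential spectrum on the negative semi-axis}\label{sec:ess}

For $\la<0$ the estimate \eqref{coer} is not available, but the form $t_\la$ still makes sense. A solution of a coercive problem again serves as a correction term, now for quasimodes. The point $\la$ turns out to be in the essential spectrum as soon as $q+2\la a+\la^2$ is close to a negative constant on balls that contain many wavelengths.

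\begin{proposition}\label{prop:balls}
Let $\la<0$. Suppose that there are pairwise disjoint open balls $\cB_n\subset\Omega$ of radii $r_n$ and numbers $k_n>0$ such that, as $n\to\infty$,
\begin{equation}\label{balls}
k_nr_n\to\infty,\qquad\|q+2\la a+\la^2+k_n^2\|_{L^\infty(\cB_n)}=o(k_n^2).
\end{equation}
Then $\la\in\spe(G)$.
\end{proposition}

\begin{proof}
Let $y_n$ be the centre of $\cB_n$. Fix a real $\eta\in C_0^\infty(\{|x|<1\})$ with $L^2$-norm $1$ and put
\[
\phi_n(x):=\e^{\ii k_nx_1}\,r_n^{-\frac d2}\,\eta\Big(\frac{x-y_n}{r_n}\Big),
\qquad
g_n:=(-\Delta+q+2\la a+\la^2)\phi_n .
\]
Then $\|\phi_n\|=1$, $\|\nabla\phi_n\|\ge k_n$ and $\|(\Delta+k_n^2)\phi_n\|=O(k_nr_n^{-1}+r_n^{-2})$. By \eqref{balls}, for large $n$ the function $g_n$ lies in $\LOm$, and $\|g_n\|=o(k_n^2)$. Let $w_n:=T(1)^{-1}g_n$, so that
\begin{equation}\label{corr}
t_\la(\phi_n,\phi)=\langle g_n,\phi\rangle=t_1(w_n,\phi),\qquad\phi\in\cV .
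\end{equation}
Since $q\ge0$, \eqref{balls} forces $2|\la|a\ge k_n^2/2$ a.e.\ on $\cB_n$ for large $n$. As $g_n$ is supported in $\cB_n$,
\[
\|w_n\|_\cV^2=\langle g_n,w_n\rangle\le\|g_n\|\,\|w_n\|_{L^2(\cB_n)}
\le\|g_n\|\,\frac{(2|\la|)^{1/2}}{k_n}\,\|w_n\|_\cV .
\]
Hence $\|(w_n,w_n)\|_\cH\le\|w_n\|_\cV=o(k_n)$.

Put $\Phi_n:=(\phi_n,\la\phi_n)$ and $\Psi_n:=\Phi_n-(w_n,w_n)$. We can rewrite \eqref{corr} as
\[
h(\phi_n-w_n,\phi)+2\fra(\la\phi_n-w_n,\phi)=-\langle\la^2\phi_n-w_n,\phi\rangle,\qquad\phi\in\cV .
\]
By \eqref{Gdef}, this says that $\Psi_n\in\Dom(G)$ and $(G-\la)\Psi_n=(\la-1)(w_n,w_n)$. The vectors $\Phi_n$ have disjoint supports, so they are orthogonal in $\cH$, and $\|\Phi_n\|_\cH\ge k_n$. Therefore $\Psi_n/\|\Psi_n\|_\cH$ differs from an orthonormal sequence by a sequence tending to $0$ in norm. It thus tends weakly to $0$, and its image under $G-\la$ tends to $0$ in norm.
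\end{proof}

Write $x=(x_1,x')\in\R\times\R^{d-1}$ and, for $\omega:(0,\infty)\to(0,\infty)$, let
\[
U_\omega:=\{x\in\R^d: x_1>0,\ |x'|<1/\omega(x_1)\}.
\]
For $d=1$ we take $U_\omega:=(0,\infty)$ and $\omega\equiv1$.

\begin{theorem}\label{thm:ess}
Let $\la<0$ and $U_\omega\subset\Omega$. Suppose that
\[
q(x)+2\la a(x)+\la^2=-A(x_1)+B(x)\quad\text{for a.e. }x\in U_\omega,
\]
where $A\in C^1((0,\infty);\R)$ and, as $t\to\infty$,
\begin{equation}\label{hyp}
A(t)\to\infty,\qquad
\frac{A'(t)}{A(t)^{3/2}}\to0,\qquad
\frac{\omega(t)^2}{A(t)}\to0,\qquad
\esssup_{x\in U_\omega,\,x_1>t}\frac{|B(x)|}{A(x_1)}\to0 .
\end{equation}
Then $\la\in\spe(G)$. If the hypotheses hold for every $\la<0$, then $(-\infty,0]\subset\spe(G)$.
\end{theorem}

\begin{proof}
For large $n$, put
\[
\delta_n:=\sup_{t\ge n-1}\max\Big\{\frac1{A(t)^{1/2}},\frac{|A'(t)|}{A(t)^{3/2}},\frac{\omega(t)}{A(t)^{1/2}}\Big\},
\qquad k_n:=A(n)^{\frac12},\qquad r_n:=\frac1{\delta_n^{1/2}k_n}.
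\]
Then $\delta_n\to0$, so $k_nr_n\to\infty$ and $r_n\le\delta_n^{1/2}\to0$. On $[n-1,\infty)$ we have $|(A^{-1/2})'|\le\delta_n$. For $|t-n|\le r_n$ it follows that
\[
|k_nA(t)^{-\frac12}-1|\le k_n\delta_nr_n=\delta_n^{\frac12}.
\]
Thus, uniformly for such $t$,
\[
A(t)=k_n^2(1+o(1)),\qquad\omega(t)r_n\le\delta_nA(t)^{\frac12}r_n=\delta_n^{\frac12}(1+o(1)).
\]
For large $n$, the balls $\cB_n$ with centres $(n,0)$ and radii $r_n$ are therefore disjoint and contained in $U_\omega$. On $\cB_n$,
\[
q+2\la a+\la^2+k_n^2=k_n^2-A(x_1)+B(x)=o(k_n^2)
\]
in the $L^\infty$-norm, and Proposition~\ref{prop:balls} applies. The last claim holds because $\spe(G)$ is closed.
\end{proof}

\begin{remark}
In \cite[Thm.~4.2]{FST} it is assumed that $A\to\infty$ and that $A'/A$, $\omega^4/A$ and $|B|^2/A$ tend to $0$, along with conditions on $\omega'$ and $\omega''$. These hypotheses imply \eqref{hyp}, so Theorem~\ref{thm:ess} contains that result. It also allows faster growth. For example, let $\Omega=\R$, $a(x)=\e^{x^2}$ and $q=o(a)$ as $x\to+\infty$. Then $A=2|\la|a$ and $B=q+\la^2$ satisfy \eqref{hyp} for every $\la<0$, although $A'/A$ is unbounded. Hence $(-\infty,0]\subset\spe(G)$, and by Theorem~\ref{thm:main} the rest of the spectrum is discrete.
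\end{remark}

\end{document}
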